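\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\BB}{\mathscr B}
\newcommand{\DD}{\mathscr D}
\newcommand{\EE}{\mathscr E}
\newcommand{\FF}{\mathscr F}
\newcommand{\LL}{\mathscr L}
\newcommand{\MM}{\mathscr M}
\newcommand{\NN}{\mathscr N}
\newcommand{\TT}{\mathbf T}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\sym}{\operatorname{sym}^2}

\title[Periodic points of Gauss shifts and prime geodesics]{Periodic points of the even and backward Gauss shifts and the prime geodesic theorem}
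\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boca and Siskaki counted the periodic points of length at most $R$ of the even and of the backward Gauss shift with an error $O(e^{(3/4+\eps)R})$. We show that, up to $O(e^{(13/20+\eps)R})$, this error is a multiple of the error in the prime geodesic theorem. We lower their exponent $3/4$ to $9/13$, uniformly up to the indifferent fixed point. We also prove equidistribution in rectangles of measure $e^{-(1/2-\eps)R}$, and in windows of lengths of width $e^{-(1/2-\eps)R}$. In both of these results the exponent $1/2$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}

The periodic points of the Gauss map $x\mapsto\{1/x\}$ are the reduced quadratic irrationals (QIs). Each of them determines a closed geodesic on the modular surface, and is assigned its length. Pollicott \cite{Po} proved with transfer operators that they are equidistributed when ordered by length, and Heersink \cite{He} treated the Farey map. A second approach, begun in \cite{KO}, counts matrices of bounded trace. Together with Weil's bound for Kloosterman sums, it led Boca \cite{Bo} and Ustinov \cite{Us} to error terms with a power saving. Boca and Siskaki \cite{BS} extended it to two shifts with infinite invariant measure, which we now describe.

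Every irrational $u>1$ has an even and a backward continued fraction expansion
\[
u=a_1+\cfrac{e_1}{a_2+\cfrac{e_2}{a_3+\cdots}}\, .
\]
In the even case (E) the $a_i\geq2$ are even and $e_i=\pm1$. In the backward case (B) the $a_i\geq 2$ are arbitrary and $e_i=-1$. The shifts $T_E$ and $T_B$ delete the first digit $(a_1,e_1)$. We treat both at once, with the notation
\[
\text{(E)}\quad \ell=2,\ \ \kappa=\frac1{\pi^2};\qquad\qquad
\text{(B)}\quad \ell=1,\ \ \kappa=\frac3{\pi^2};\qquad\qquad
\DD:=(1,\infty)\times(1-\ell,1).
\]
By \cite{BS}, the periodic points are the QIs $\omega$ with $(\omega,\omega^*)\in\DD$, where $\omega^*$ is the conjugate. They are called $E$-reduced and $B$-reduced respectively. Let $\Omega(\omega)$ be the product of the matrices $\left(\begin{smallmatrix}a_i&e_i\\1&0\end{smallmatrix}\right)$ over a least period of $\omega$, squared if its determinant is $-1$. The \emph{length} $\varrho(\omega)$ is twice the logarithm of the spectral radius of $\Omega(\omega)$. For a rectangle $\BB\subset\DD$, that is, a product of two intervals, put
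\[
r(\BB;R):=\#\{\omega \mid (\omega,\omega^*)\in\BB,\ \varrho(\omega)\leq R\},\qquad
\mu(\BB):=\iint_\BB\frac{du\,dv}{(u-v)^2}.
\]
We call $\BB$ \emph{$\delta$-separated} if $u-v\geq\delta>0$ on $\BB$. This keeps it away from the corner $(1,1)$, where $\mu$ has infinite mass. Theorems 1 and 4 of \cite{BS} amount to the formula
\begin{equation}\label{BS}
r(\BB;R)=\kappa\mu(\BB)e^R+O(e^{(3/4+\eps)R})
\end{equation}
for a fixed separated rectangle. To our knowledge \eqref{BS} has not been improved.

Let $\Psi(X)$ be the Chebyshev function of $\Gamma_0(\ell)$. It counts the oriented closed geodesics of length at most $\log X$, each weighted by its primitive length. The prime geodesic theorem states that $\Psi(X)=X+O(X^{\theta+\eps})$. For $\ell=1$, Iwaniec \cite{Iw1} was the first to go below $\theta=3/4$. Luo and Sarnak \cite{LS} reached $7/10$, Soundararajan and Young \cite{SY} reached $25/36$, and Kaneko \cite{Ka} reached $9/13$. Acosta Reche \cite{AR} obtained $\theta\approx 0.69359$ for all congruence groups. The Lindel\"of hypothesis is only known to give $2/3$. Our first result identifies the error in \eqref{BS} to an accuracy beyond $2/3$.

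\begin{theorem}\label{thm1}
Uniformly for $\delta$-separated rectangles $\BB$ and $R\geq1$,
\[
r(\BB;R)=\kappa\mu(\BB)\Psi(e^R)+O_{\delta,\eps}\Big(e^{\eps R}\min\big\{e^{13R/20},\ e^{R/2}+\mu(\BB)^{1/3}e^{2R/3}\big\}\Big).
\]
\end{theorem}

The factor $\Psi(e^R)\sim e^R$ does not depend on $\BB$, so we obtain

\begin{cor}\label{cor2}
Let $\BB,\BB'$ be fixed separated rectangles of positive measure. Then
\[
\frac{r(\BB;R)}{r(\BB';R)}=\frac{\mu(\BB)}{\mu(\BB')}+O(e^{-(7/20-\eps)R}).
\]
For each $\theta\geq13/20$, formula \eqref{BS} holds for $\BB$ with $\theta$ in place of $3/4$ if and only if $\Psi(X)=X+O(X^{\theta+\eps})$.
\end{cor}

The second result needs no separation. Every rectangle is a signed sum of at most four rectangles with a corner at $(1,1)$, so it is enough to state it for those. Put
\[
\MM(X):=\frac12\sum_{c\leq X,\ \ell\mid c}\frac{\varphi(c)}{c^2}\Big(1-\frac cX\Big)^2 .
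\]

\begin{theorem}\label{thm3}
Let $\theta=9/13$. Then $\Psi(X)=X+O_\eps(X^{\theta+\eps})$, and uniformly for $1<u_0\leq\infty$ and $1-\ell\leq v_0<1$,
\[
r\big((1,u_0)\times(v_0,1);R\big)=e^R\MM(e^{R/2}/z)+O_\eps(e^{(\theta+\eps)R}),\qquad z:=\frac1{u_0-1}+\frac1{1-v_0}.
\]
If no quadratic Dirichlet $L$-function vanishes in $\operatorname{Re}s>\sigma_0$, where $\frac12\leq\sigma_0<1$, then the same holds with $\theta=\frac12+\frac1{7-2\sigma_0}$.
\end{theorem}

Part (i) of the next corollary improves the main theorem of \cite{BS}, and part (ii) covers the case excluded there.

\begin{cor}\label{cor4}
Let $\theta$ be as in Theorem \ref{thm3}.

{\em (i)} Formula \eqref{BS} holds with $\theta$ in place of $3/4$, uniformly for $\delta$-separated rectangles. In particular, for $\alpha,\beta_1,\beta_2\geq1$ with $\alpha\beta_1>1$, the number of $E$-reduced QIs with $\omega\geq\alpha$, $-\frac1{\beta_2}\leq\omega^*\leq\frac1{\beta_1}$ and $\varrho(\omega)\leq R$ is
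\[
\frac{e^R}{\pi^2}\log\frac{\alpha+1/\beta_2}{\alpha-1/\beta_1}+O_{\alpha,\beta_1,\eps}(e^{(\theta+\eps)R}).
\]

{\em (ii)} With $\gamma_0$ denoting Euler's constant, the total number of periodic points is
\[
r(\DD;R)=\kappa e^R\Big(\frac R2+\gamma_0-\frac32-\frac{\zeta'(2)}{\zeta(2)}-\frac{\log\ell}3\Big)+O_\eps(e^{(\theta+\eps)R}).
\]
\end{cor}

For $\ell=1$ the main term in (ii) goes back to \cite{Bo}. The conditional exponent appears, for $\Psi$, in the appendix of \cite{AR}. The preprint \cite{OA} gives $\sigma_0=7/8$, which yields $\theta=29/42$. Nothing else below depends on that preprint.

The last result determines the scales at which equidistribution holds. The error term in \eqref{BS} only reaches $1/4$ in place of $1/2$.

\begin{theorem}\label{thm5}
For each $\eta\in(0,\frac12)$ there is $\eta'>0$ with the following properties.

{\em (i)} Uniformly for $\delta$-separated rectangles with $\mu(\BB)\geq e^{-(1/2-\eta)R}$,
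\[
r(\BB;R)=\kappa\mu(\BB)e^R\big(1+O(e^{-\eta'R})\big).
\]

{\em (ii)} For a fixed separated rectangle of positive measure, and $e^{-(1/2-\eta)R}\leq h\leq1$,
\[
r(\BB;R+h)-r(\BB;R)=\kappa\mu(\BB)(e^{R+h}-e^R)\big(1+O(e^{-\eta'R})\big).
\]
In neither statement can $1/2$ be replaced by a larger number.
\end{theorem}

\begin{remark}
One expects \eqref{BS} to hold with the exponent $1/2$. No smaller exponent is possible, because $r(\BB;R)$ is constant on intervals of length $\asymp e^{-R/2}$. We do not prove this conjecture. By Corollary \ref{cor2} it would imply the prime geodesic theorem with exponent $13/20$, which is not known even under the generalized Riemann hypothesis.
\end{remark}

As in \cite{SY}, we combine a spectral estimate for smooth sums over the trace with an arithmetic estimate for the traces lost in smoothing. The first (Section \ref{sec4}) uses the spectral large sieve in the manner of Luo and Sarnak \cite{LS}, here with sharp rectangles. The second (Section \ref{sec5}) is a fourth moment bound for the discrepancy of a single trace. It belongs to the circle of Duke's theorem \cite{Du}, and uses Waldspurger's formula as in \cite{CU}. The use of a sixth moment to reach $9/13$ is due to Kaneko \cite{Ka}. The analogue of Theorem \ref{thm5}(ii) for $\Psi$ and $\ell=1$ is due to Bykovskii \cite{By}.

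Throughout, $e(x)=e^{2\pi ix}$, and $\eps>0$ is arbitrarily small and may change from line to line. The letter $c$ in a sum always runs over the positive multiples of $\ell$.

\section{Even and backward continued fractions}\label{sec2}

\subsection{A bijection with matrices}
Let $\Theta\subset\SL(2,\Z)$ consist of the matrices congruent to $\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ modulo $2$. In case (E) the stabilizer of a periodic point $\omega$ in $\Theta$ is generated by $\pm\Omega(\omega)$ \cite[Lemmas 9 and 24, Remark 25]{BS}. In case (B) the same is true in $\SL(2,\Z)$ \cite[\S13]{Za}. In both cases $\omega$ is the attracting fixed point.

For $t\geq3$, let $A(t;\BB)$ be the number of matrices of trace $t$ in the respective group whose attracting and repelling fixed points form a pair in $\BB$. Each such matrix is a positive power of exactly one $\Omega(\omega)$. Hence
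\begin{equation}\label{bij}
\sum_{k\geq1}r(\BB;R/k)=\sum_{3\leq t\leq2\cosh(R/2)}A(t;\BB).
\end{equation}

The group $\Theta$ is the stabilizer of $1\in\mathbb P^1(\mathbb F_2)$. So each of the maps $u\mapsto\frac1{u-1}$ and $u\mapsto\frac{-1}{u+3}$ conjugates $\Theta$ to $\Gamma_0(2)$, and $\SL(2,\Z)$ to itself. From now on we work in $\Gamma:=\Gamma_0(\ell)$, and write $x$ and $-y$ for the attracting and repelling fixed points. The two maps give two charts on $\DD$:
\begin{equation}\label{charts}
(x,y)=\Big(\frac1{u-1},\frac1{1-v}\Big),\qquad\qquad (x,y)=\Big(\frac{-1}{u+3},\frac1{v+3}\Big).
\end{equation}
In both, $d\mu=(x+y)^{-2}dx\,dy$. In the first, the rectangle of Theorem \ref{thm3} becomes a quadrant $\{x>x_0,\,y>y_0\}$ with $x_0+y_0=z\geq\frac12$. In the second, a $\delta$-separated rectangle becomes a bounded rectangle on which $x+y\asymp_\delta1$.

\subsection{Matrices of given trace}
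Let $\psi(v):=v-\lfloor v\rfloor-\frac12$. With $\sum_a$ running over the roots of $a(t-a)\equiv1\pmod c$, put
\[
W_h(t;c):=\sum_ae\Big(\frac{ha}c\Big),\qquad \rho_c(t):=W_0(t;c),\qquad
S^\pm(t;x_0,z):=\sum_{c\leq t/z}\sum_a\psi\Big(x_0\pm\frac ac\Big).
\]

\begin{lemma}\label{lem7}
Let $z=x_0+y_0\gg1$. The number of $\gamma\in\Gamma$ of trace $t$ with $x>x_0$ and $y>y_0$ is
\[
\sum_c\rho_c(t)\Big(\frac tc-z\Big)_++S^-(t;x_0,z)-S^+(t;-y_0,z)+O(\log t).
\]
The same holds if either inequality is not strict.
\end{lemma}

\begin{proof}
Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ have eigenvalue $\xi>1$. Then $x=(a-\xi^{-1})/c$, $y=(d-\xi^{-1})/c$ and $x+y=\sqrt{t^2-4}/c$, so $0<c\leq t/z$. We replace the conditions by $a/c>x_0$ and $d/c\geq y_0$. This only affects matrices for which $a/c$ lies within $1/(\xi c)$ of $x_0$, or $d/c$ within $1/(\xi c)$ of $y_0$. Since $c\ll\xi$, each dyadic range of $c$ contains $O(1)$ such reduced fractions, and each fraction determines $\gamma$. The cost is $O(\log t)$.

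For $c\leq t/z$ and a root $a$ modulo $c$, with $d=t-a$, the number of admissible representatives of $a$ is
\[
\Big\lfloor\frac dc-y_0\Big\rfloor-\Big\lfloor x_0-\frac ac\Big\rfloor=\frac tc-z+\psi\Big(x_0-\frac ac\Big)-\psi\Big(\frac dc-y_0\Big).
\]
Finally, $a\mapsto d$ permutes the roots.
\end{proof}

\section{Some estimates involving roots of quadratic congruences}\label{sec3}

\subsection{Standard results}
The letter $D$ denotes a positive fundamental discriminant. Heath-Brown \cite{HB} proved, for $(a_n)$ supported on squarefree integers,
\begin{equation}\label{HB}
\sum_{D\leq X}\Big|\sum_{n\leq M}a_n\chi_D(n)\Big|^2\ll(XM)^\eps(X+M)\sum_n|a_n|^2.
\end{equation}
For arbitrary $(a_n)$ this holds with $M\max|a_n|^2$ in place of $\sum|a_n|^2$. He also proved
\begin{equation}\label{HB4}
\sum_{D\leq X}|L(\tfrac12+ir,\chi_D)|^4\ll\big(X(1+|r|)\big)^{1+\eps}.
\end{equation}

Let $\pi$ run over the cuspidal representations of $\PGL_2(\A)$ of conductor dividing $\ell$, that is, over the newforms. Let $V_\pi$ be the weight of a holomorphic newform, and $1+r$ for a Maass newform of eigenvalue $\frac14+r^2$. Since $\ell\leq2$, every such $r$ is real \cite{Hu}, and we take $r\geq0$. There are $O(V^2)$ newforms with $V_\pi\leq V$. Their Hecke eigenvalues satisfy $|\lambda_\pi(n)|\leq d(n)n^{7/64}$ \cite{KS}. By \cite{Iw2,HL} and \cite[Theorem 2]{DI},
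\begin{gather}
\sum_{n\leq M}\lambda_\pi(n)^2\ll M(MV_\pi)^\eps,\qquad V_\pi^{-\eps}\ll L(1,\sym\pi)\ll V_\pi^\eps,\label{RS}\\
\sum_{V_\pi\leq V}\Big|\sum_{n\leq M}a_n\lambda_\pi(n)\Big|^2\ll(VM)^\eps(V^2+M)\sum_n|a_n|^2.\label{LS}
\end{gather}

We also need the following elementary sums, for $X\geq1$:
\begin{equation}\label{phi}
\begin{gathered}
\sum_{c\leq X}\varphi(c)=\kappa X^2+O(X^{1+\eps}),\qquad \sum_{c\leq X}\frac{\varphi(c)}c=2\kappa X+O(X^\eps),\\
\sum_{c\leq X}\frac{\varphi(c)}{c^2}=2\kappa\Big(\log X+\gamma_0-\frac{\zeta'(2)}{\zeta(2)}-\frac43\log\ell\Big)+O(X^{\eps-1}).
\end{gathered}
\end{equation}
The case $\ell=2$ follows from the case $\ell=1$, because $\sum_{2\mid c}\varphi(c)c^{-s}=(2^s-1)^{-1}\zeta(s-1)/\zeta(s)$.

\subsection{The Dirichlet series of $\rho_c(t)$}
Let $D=D_t$ be the discriminant of $\Q(\sqrt{t^2-4})$. By Pell's equation, each $D$ arises from $O(\log N)$ values $t\leq N$.

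The substitution $b=2a-t$ identifies the roots $a$ with the $b\bmod 2c$ such that $b^2\equiv t^2-4\pmod{4c}$. So $\rho_c(t)$ is multiplicative in $c$, and $\rho_{p^k}(t)=1+\chi_D(p)$ for $k\geq1$ and $p\nmid2(t^2-4)$. In general $\rho_{p^k}(t)\leq4p^{\lfloor\min(k,j)/2\rfloor}$, where $p^j\,\|\,t^2-4$. It follows that
\begin{equation}\label{triv}
\sum_{c\leq C}\max_t\rho_c(t)\ll C^{1+\eps},\qquad\text{whence}\qquad S^\pm(t;x_0,z)\ll t^{1+\eps},\quad A(t;\DD)\ll t^{1+\eps}.
\end{equation}
It also follows that
\begin{equation}\label{Z}
Z(s,t):=\sum_c\frac{\rho_c(t)}{c^s}=\frac{\zeta(s)L(s,\chi_D)}{\zeta(2s)}\,E_t(s),
\end{equation}
where $E_t(s)$ is a product over the primes dividing $2(t^2-4)$, holomorphic and $O(t^\eps)$ for $\operatorname{Re}s\geq\frac12$. Let $\LL(t)\ll t^\eps L(1,\chi_D)$ be the residue of $Z(s,t)$ at $s=1$.

Let $G=\operatorname{PSL}(2,\R)$, identified with the unit tangent bundle of $\mathbb H$. Each conjugacy class of trace $t$ in $\Gamma$ determines a primitive closed orbit of the geodesic flow on $\Gamma\backslash G$. Let $m_t$ be the sum of the arc length measures on these orbits, and $\Lambda(t)$ its total mass. Thus $\Psi(e^R)=\sum_{t\leq2\cosh(R/2)}\Lambda(t)$.

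Let $\phi$ be a smooth function on the circle of directions, extended to $G$ by multiplying it by the $s$-th power of the height. Let $E(\phi,s)$ be its Eisenstein series at $\infty$. Up to translation, the axes of trace $t$ are $\rho_c(t)$ semicircles of diameter $\sqrt{t^2-4}/c$ in each orientation, for each $c$. Unfolding therefore gives
\begin{equation}\label{unf}
m_t(E(\phi,s))=(t^2-4)^{s/2}Z(s,t)\sum_\pm\int_0^\pi\phi(k_\pm(\beta))\Big(\frac{\sin\beta}2\Big)^s\frac{d\beta}{\sin\beta},
\end{equation}
where $k_\pm(\beta)$ are the two tangent directions at polar angle $\beta$. This continues to $\operatorname{Re}s\geq\frac12$. For $\phi=1$ the residue of $E$ at $s=1$ is $1/\operatorname{vol}(\Gamma\backslash\mathbb H)=\pi\kappa$, so
\begin{equation}\label{Lam}
\kappa\Lambda(t)=\sqrt{t^2-4}\,\LL(t)\ll t^{1+\eps}.
\end{equation}

\subsection{Two arithmetic estimates}
Let $\FF(Y)$ be the class of continuous, piecewise smooth functions $f$ on $\R$, supported where $v\asymp Y$, such that $f'$ has total variation $O(1)$. For such $f$ we have $f\ll Y$, and
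\[
\widehat f(s):=\int f(v)v^{-s-1}dv\ll Y^{1-\sigma}|s|^{-2}\qquad(\tfrac12\leq\sigma:=\operatorname{Re}s\leq2).
\]
By Mellin inversion, for $\frac12\leq\sigma<1$,
\begin{equation}\label{Del}
\Delta_f(t):=\sum_c\rho_c(t)f\Big(\frac tc\Big)-\widehat f(1)\,t\LL(t)=\frac1{2\pi i}\int_{(\sigma)}\widehat f(s)\,t^sZ(s,t)\,ds.
\end{equation}
For $t\asymp N$ the moduli have size $C:=N/Y$. In the next two lemmas $f\in\FF(Y)$ and $1\ll C\ll N$.

\begin{lemma}\label{lem8}
For every interval $I\subset[N,2N]$,
\[
\sum_{t\in I}\sum_c\rho_c(t)f\Big(\frac tc\Big)=\sum_c\frac{\varphi(c)}c\int_If\Big(\frac tc\Big)dt+O(N^{1+\eps}C^{1/2}).
\]
The main term equals $2\kappa\widehat f(1)\int_It\,dt+O(N^\eps Y|I|)$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{Kl}
\sum_{t\bmod c}W_h(t;c)e(nt/c)=S(n+h,n;c),
\end{equation}
a Kloosterman sum. By completion and Weil's bound, the sum of $\rho_c(t)$ over an interval $I'$ is $|I'|\varphi(c)/c+O(c^{1/2+\eps})$. Partial summation gives the error $YC^{3/2+\eps}$. The last statement follows from \eqref{phi}.
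\end{proof}

\begin{lemma}\label{lem9}
For each fixed integer $k\geq1$,
$\ \sum_{t\asymp N}|\Delta_f(t)|^{2k}\ll N^{2k+\eps}(1+N^2C^{-k})$.
\end{lemma}

\begin{proof}
Insert \eqref{Z} in \eqref{Del} with $\sigma=1-\eps$, and split the series $\sum_q\chi_D(q)q^{-s}$ at $q=C$. For the part $q\leq C$ move to $\sigma=\frac12$. On both lines the factor multiplying this series is $O(N^{1+\eps}C^{\sigma-1}|s|^{-3/2})$. Applying \eqref{HB} to the $k$-th power of a dyadic block $q\asymp Q$ gives
\[
\sum_{t\asymp N}\Big|\sum_{q\asymp Q}\chi_{D_t}(q)q^{-s}\Big|^{2k}\ll(NQ)^\eps(N^2+Q^k)Q^{k(1-2\sigma)}.
\]
This is $O(N^\eps(N^2+C^k))$ in the first part, and $O((NQ)^\eps(1+N^2C^{-k}))$ in the second. By partial summation the terms $q>(N|s|)^4$ add up to $O(1/N)$. Minkowski's inequality completes the proof.
\end{proof}

\section{Estimating smooth sums over the trace}\label{sec4}

Let $N$ be large and $1\leq T\leq N^{3/4}$. A \emph{weight} is a smooth function $w:\R\to[0,1]$, supported in $[N/2,3N]$, with $\int|w^{(k)}|\ll_k(T/N)^{k-1}$ for $k\geq1$.

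\begin{proposition}\label{prop10}
Let $w$ be a weight.

{\em (i)} Uniformly in $x_0$ and $z\gg1$, we have $\sum_tw(t)S^\pm(t;x_0,z)\ll N^{1+\eps}T^{1/2}$.

{\em (ii)} If $f\in\FF(Y)$ and $1\ll Y\ll T$, then $\sum_tw(t)\Delta_f(t)\ll N^{1+\eps}(TY)^{1/2}$.
\end{proposition}

We deduce this from a lemma. Fix a small $\eps_0>0$. In this section $\eps$ stands for $O(\eps_0)$.

\begin{lemma}\label{lem11}
Let $C=N/Y$ satisfy $N^{3\eps_0}\leq C\leq N^3$. Let $f$ be smooth and supported where $v\asymp Y$, with total variation $O(K)$ and $f^{(k)}\ll_kK(CN^{-2\eps_0})^k$. Put
\[
\Sigma:=\sum_h\alpha_h\sum_tw(t)\sum_cf(t/c)W_h(t;c).
\]

{\em (a)} If $K=1$, $Y\gg1$, and $\alpha_h\ll1/|h|$ is supported on $0<|h|\leq CN^{-\eps_0}$, then $\Sigma\ll N^{1+\eps}T^{1/2}$.

{\em (b)} If $K=Y$, $f\in\FF(Y)$, $\alpha_0=1$ and $\alpha_h=0$ for $h\neq0$, then
\[
\Sigma=\widehat f(1)\mathscr P+O\big(N^{1+\eps}(T^{1/2}(1+Y)^{1/2}+Y)\big),
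\]
where $\mathscr P$ does not depend on $f$ or $Y$.
\end{lemma}

\begin{proof}
Note that $K\ll Y$ in both cases.

\emph{Step 1: Poisson summation.} By \eqref{Kl}, with $m:=n+h$,
\[
\Sigma=\sum_h\alpha_h\sum_{n\in\Z}\sum_cS(m,n;c)\mathscr I_n(c),\qquad \mathscr I_n(c):=\int w(cv)f(v)e(-nv)\,dv.
\]
Only $c\asymp C$ occur, and $\mathscr I_n(c)\ll K\min(Y,1/|n|)$. Repeated integration by parts shows that the terms $|n|>CN^{-\eps_0}$ are negligible, and we discard them. In case (a) the terms $mn=0$ contribute $O(N^{1+\eps})$, because $|S(h,0;c)|\leq(h,c)$. In case (b), by \eqref{phi}, the term $n=0$ equals $2\kappa\widehat f(1)\int tw(t)\,dt+O(N^{1+\eps}Y)$.

\emph{Step 2: the Kuznetsov formula.} Take an orthonormal basis of Maass cusp forms for $\Gamma$, with spectral parameters $r_j$. Let $\nu_j(n)$ be their Fourier coefficients divided by $\sqrt{\cosh\pi r_j}$. We may assume that each form comes from a newform with eigenvalues $\lambda_j(n)$, and that at most two come from the same newform. By \eqref{RS} we may also assume that
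\begin{equation}\label{nu}
\nu_j(n)=\pm\nu_j(-n)=a_j\lambda_j(n)+b_j\lambda_j(n/2)\quad(n\geq1),\qquad a_j,b_j\in\R,\quad a_j,b_j\ll(1+r_j)^\eps.
\end{equation}
Splitting $h$ dyadically and using the Cauchy--Schwarz inequality and \eqref{RS}, we get for $M\ll N^3$
\begin{equation}\label{bil}
\sum_h|\alpha_h|\sum_{|n|\asymp M}|\nu_j(m)\nu_j(n)|\ll MN^\eps(1+r_j)^\eps.
\end{equation}

For $mn\neq0$ define $\Phi$ by $\Phi(4\pi\sqrt{|mn|}/c)=c\,\mathscr I_n(c)$. It is supported where its argument is $\asymp\sqrt{|mn|}/C\ll N^{-\eps_0}$, and $\Phi\ll CK/|n|\ll N/|n|$. The Kuznetsov formula \cite[Theorem 1]{DI} writes $\sum_cS(m,n;c)\mathscr I_n(c)$ as a sum of three parts. The Maass part is
\[
\sum_j\nu_j(m)\nu_j(n)\check\Phi(r_j),\qquad \check\Phi(r)=\frac{\mathrm{const}}{\sinh\pi r}\int\big(\mathscr J_{2ir}(x)-\mathscr J_{-2ir}(x)\big)\Phi(x)\frac{dx}x,
\]
where $\mathscr J$ is the Bessel function $J$ if $mn>0$, and $I$ if $mn<0$. The Eisenstein part is a similar integral over $r$, with coefficients $O((|mn|(1+|r|))^\eps)$. The holomorphic part is a sum over even $k\geq2$ of $\int J_{k-1}(x)\Phi(x)\,dx/x$, with coefficients $O(k^2|mn|^\eps)$ by Deligne's bound.

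On the support of $\Phi$ we have $J_{k-1}(x)\ll1/(k-1)!$. For $|r|\leq1$ we have $\check\Phi(r)\ll N^{1+\eps}/|n|$. So the holomorphic part and the range $|r|\leq1$ contribute $O(N^{1+\eps})$ to $\Sigma$.

For $|r|\geq1$ we insert the power series of $\mathscr J_{\pm2ir}$. Then $\check\Phi(r)$ is the sum of two expressions, one for each sign of $r$, of the form
\begin{equation}\label{ser}
\sum_{k\geq0}\gamma_k(r)\,(4\pi^2|mn|)^{ir+k}\,\widetilde w(1-2k-2ir)\,g_k(r,n),
\end{equation}
where
\[
\widetilde w(s):=\int w(t)t^{s-1}dt,\qquad g_k(r,n):=\int f(v)v^{2ir+2k-1}e(-nv)\,dv.
\]
Here $\gamma_k(r)\ll|r|^{-k-1/2}/k!$, and it depends on $m,n$ only through the sign of $mn$. Integration by parts gives, for every $A$,
\[
\widetilde w(1-2k-2ir)\ll_A(N/2)^{1-2k}|r|^{-1}(1+|r|/T)^{-A}.
\]
So we may assume $|r|\leq TN^{\eps_0}$. The first and second derivative tests give
\[
g_0(r,n)\ll\begin{cases}K|r|^{-1/2}&\text{if }|n|Y\asymp|r|,\\ K/(|r|+|n|Y)&\text{otherwise.}\end{cases}
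\]
The same bounds hold for $g_k$ with an extra factor $(O(Y))^{2k}$. By \eqref{bil}, the $k$-th term of \eqref{ser} contributes $O(N^{1+\eps}|r|^{-k-1}/k!)$ to $\Sigma$ for each value of $r$. Hence the whole Eisenstein part, and the Maass terms with $k\geq1$, contribute $O(N^{1+\eps})$.

The Maass terms with $k=0$ remain. Fix the signs of $m$, $n$ and $r=\pm r_j$, and put
\[
B_j:=\sum_{h,n}\alpha_h\nu_j(m)\nu_j(n)|mn|^{ir}g_0(r,n).
\]
The forms with $V<r_j\leq2V$ contribute $O(NV^{-3/2}\sum_j|B_j|)$. We will use the formula
\begin{equation}\label{mel}
|n|^{2ir}g_0(r,n)=\frac1{2\pi i}\int_{(\sigma)}\widehat f(s)\,G_\pm(s+2ir)\,|n|^{-s}ds,\qquad G_\pm(s):=(2\pi)^{-s}\Gamma(s)e^{\mp\pi is/2},
\end{equation}
where $\sigma>0$ and $\pm$ is the sign of $n$. It follows by Mellin inversion, after inserting a factor $e^{-\beta v}$ and letting $\beta\to0^+$. On $\operatorname{Re}s=\frac12$ we have $G_\pm(s)\ll1$.

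\emph{Step 3: case} (a). We claim that $\sum_{V<r_j\leq2V}|B_j|\ll N^\eps V^2$, which proves (a). By \eqref{bil}, the $n$ outside the range $|n|\asymp M:=V/Y$ contribute $O(N^\eps)$ to each $B_j$. For the other $n$ we use \eqref{mel} with $\sigma=\frac12$, where $\int|\widehat f(s)|\,|ds|\ll Y^{-1/2}\log N$. We restrict to a dyadic range $|h|\asymp H$ and insert \eqref{nu}. Since $|\alpha_h|\,|n|^{-1/2}Y^{-1/2}\ll H^{-1}V^{-1/2}$, it suffices to prove
\begin{equation}\label{U}
\sum_{V<r_j\leq2V}|U_j(\pm r_j)|^2\ll N^\eps V^3H^2,\qquad
U_j(r):=\sum_{\substack{|h|\asymp H\\|n|\asymp M}}\beta_{h,n}\,\lambda_j\Big(\frac{|m|}{d_1}\Big)\lambda_j\Big(\frac{|n|}{d_2}\Big)\Big|\frac mn\Big|^{ir},
\end{equation}
for $d_1,d_2\in\{1,2\}$ and arbitrary $|\beta_{h,n}|\leq1$.

By the Hecke relations the product of eigenvalues is $\sum_d\lambda_j(|mn|/(d_1d_2d^2))$, where $d$ runs over the common divisors of $|m|/d_1$ and $|n|/d_2$ that are prime to the level. Such a $d$ divides $n$ and $h$. For fixed $d$ there are thus $O(MH/d^2)$ pairs $(h,n)$, and each value of $mn$ arises from $O(N^\eps)$ of them. So \eqref{LS} and the triangle inequality in $d$ give, for each fixed $r$,
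\[
\sum_{r_j\leq2V}|U_j(r)|^2\ll N^\eps\big(V^2+M(M+H)\big)MH.
\]
Put $\beta:=\min(1,H/M)$. Since $\log|m/n|\ll\beta\log N$, the same bound holds for $U_j'(r)/\beta$. We have $M\ll V$, so $\beta V\gg1$. Cut $[V,2V]$ into $O(\beta V)$ intervals of length $\asymp1/\beta$. On each of them
\[
\sup|U_j|^2\ll\beta\int|U_j|^2+\beta^{-1}\int|U_j'|^2.
\]
The sum in \eqref{U} is therefore $\ll N^\eps\beta V(V^2+M(M+H))MH$. Using $M\ll V$, this is $O(N^\eps V^3H^2)$ both for $H\leq M$ and for $H>M$.

\emph{Step 4: case} (b). The terms $|n|>CN^{-\eps_0}$ may be restored in $B_j$ at a negligible cost. Then \eqref{mel} gives
\[
B_j=\frac1{2\pi i}\int_{(2)}\widehat f(s)G_\pm(s+2ir)\sum_{n\geq1}\frac{\nu_j(n)^2}{n^s}\,ds.
\]
The Dirichlet series is $\zeta(s)L(s,\sym\pi_j)/\zeta(2s)$ times a factor that is holomorphic and $O(r_j^\eps)$ for $\sigma\geq\frac12$. Here $\pi_j$ is the underlying newform. Move to $\sigma=\frac12$. The residue at $s=1$ is $\widehat f(1)$ times a number independent of $f$. These residues and the term $n=0$ make up $\widehat f(1)\mathscr P$. On the new line,
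\begin{equation}\label{sym}
\sum_{r_j\leq2V}|L(s,\sym\pi_j)|\ll V^{2+\eps}|s|^{3/4+\eps}.
\end{equation}
For $|s|>V$ this is the convexity bound. For $|s|\leq V$ we argue as in \cite{LS}. The analytic conductor is $O(V^2|s|)$, so the approximate functional equation involves $\lambda_j(n^2)$ with $n^2\ll(V^2|s|)^{1+\eps}$. Then \eqref{LS} bounds the second moment by $(V^2|s|)^{1+\eps}$, and \eqref{sym} follows.

Since $\zeta(s)\ll|s|^{1/6+\eps}$ and $\widehat f(s)\ll Y^{1/2}|s|^{-2}$, the shifted integrals add up in absolute value to $O(V^{2+\eps}Y^{1/2})$. Their total contribution to $\Sigma$ is $O(N^{1+\eps}(TY)^{1/2})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop10}]
Let $f$ have total variation $O(K)$, with $K\ll Y$, and be supported where $v\asymp Y$. Let $f_*$ be its convolution with a smooth bump of mass $1$ and width $N^{2\eps_0}/C$. Then $f_*$ has the smoothness required in Lemma \ref{lem11}. For each $c\asymp C$ we have $\sum_t|(f-f_*)(t/c)|\ll KN^\eps$. By \eqref{triv}, replacing $f$ by $f_*$ changes $\Sigma$ by $O(N^{1+\eps})$.

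(i) Split the indicator function of $t/c\geq z$ by a smooth dyadic partition into nonnegative pieces $f$ with $K=1$. The pieces with $C<N^{3\eps_0}$ contribute $O(N^{1+\eps})$ by \eqref{triv}. For the others let $H=\lfloor CN^{-\eps_0}\rfloor$. By \cite{Va}, $\psi$ lies between two trigonometric polynomials of degree $H$ whose coefficients are $O(1/|h|)$ for $h\neq0$ and $O(1/H)$ for $h=0$. The constant term contributes $O(NC^{1+\eps}/H)=O(N^{1+\eps})$. Lemma \ref{lem11}(a) handles the rest.

(ii) First apply Lemma \ref{lem11}(b) to a smooth $f\in\FF(N^{-2})$ with $\widehat f(1)=1$. For this $f$, formula \eqref{Del} with $\sigma=\frac12$ and the convexity bound give $\Delta_f(t)\ll N^\eps$. Hence
\[
\mathscr P=\sum_tw(t)\,t\LL(t)+O(N^{1+\eps}T^{1/2}).
\]
For the given $f$, we have $f_*\in\FF(Y)$ and $\widehat{f_*}(1)-\widehat f(1)\ll N^{\eps-1}$. A second application of Lemma \ref{lem11}(b) proves (ii).
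\end{proof}

\section{Estimating the discrepancy of a single trace}\label{sec5}

Put $\EE(t):=A(t;\BB)-\kappa\mu(\BB)\Lambda(t)$. The trivial bound is $\EE(t)\ll t^{1+\eps}$. The next result says that it is rarely close to the truth.

\begin{proposition}\label{prop12}
Uniformly for $\delta$-separated rectangles, $\sum_{3\leq t\leq N}|\EE(t)|^4\ll N^{4+\eps}$.
\end{proposition}

Let $\partial$ be the generator of the rotation subgroup of $G$, and put $\|\phi\|_*^2:=\|\phi\|^2+N^{-2}\|\partial\phi\|^2$. Let $K_f$ be the adelic completion of $\Gamma_0(\ell)$ in $\PGL_2(\widehat\Z)$, so that $\Gamma\backslash G=\PGL_2(\Q)\backslash\PGL_2(\A)/K_f$. Recall that $L(\frac12,\pi)$ and $L(\frac12,\pi\otimes\chi_D)$ are nonnegative \cite{Gu}.

\begin{lemma}\label{lem13}
Let $3\leq t\leq N$ and $D=D_t$. For every smooth $K_f$-invariant vector $\phi\in\pi$,
\[
|m_t(\phi)|^2\ll N^{2+\eps}V_\pi^\eps D^{-1/2}L(\tfrac12,\pi)L(\tfrac12,\pi\otimes\chi_D)\,\|\phi\|_*^2.
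\]
For the Eisenstein series $E(\phi,s)$ at any cusp, with $s=\frac12+ir$,
\[
|m_t(E(\phi,s))|^2\ll N^{2+\eps}|s|^\eps D^{-1/2}|\zeta(s)L(s,\chi_D)|^2\,\|\phi\|_*^2.
\]
\end{lemma}

\begin{proof}
In \eqref{unf}, use the Cauchy--Schwarz inequality where $\sin\beta>N^{-2}$, and the bound $\sup|\phi|\ll\|\phi\|+\|\partial\phi\|$ elsewhere. The integral is $O(\|\phi\|_*\log N)$. With \eqref{Z} and $D\leq N^2$, this proves the second bound at the cusp $\infty$. For $\ell=2$ the Fricke involution exchanges the two cusps and preserves $m_t$.

For the first bound, fix $\gamma_t\in\SL(2,\Z)$ of trace $t$, and let $\TT$ be its centralizer in $\PGL_2$. Let $\xi>1$ be its eigenvalue. Consider the pairs $(\gamma,g)$, with $\gamma\in\SL(2,\Q)$ and $g\in\PGL_2(\A)/K_f$, such that
\[
g_\infty^{-1}\gamma g_\infty=\operatorname{diag}(\xi,\xi^{-1}),\qquad g_f^{-1}\gamma g_f\in K_f.
\]
Modulo $\PGL_2(\Q)$ we may take $g_f=1$ and $g_\infty\in G$. This identifies the quotient with the union of the closed orbits that define $m_t$. We may instead take $\gamma=\gamma_t$. The set of admissible $g$ is then stable under $\TT(\A)$, which preserves arc length. So $m_t/\Lambda(t)$ is an average of the probability Haar measures on orbits $[\TT]g$ with $g$ admissible, where $[\TT]=\TT(\Q)\backslash\TT(\A)$.

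The vector $\phi$ is an orthogonal sum of at most two pure tensors. So we may assume that $\phi=\otimes\phi_v$ with all $\|\phi_v\|=1$. Waldspurger's formula (\cite{Wa}, \cite[Theorem 1.4]{YZZ}) states that
\[
\Big|\int_{[\TT]}\phi(ug)\,du\Big|^2\asymp\frac{L(\frac12,\pi)L(\frac12,\pi\otimes\chi_D)}{\sqrt D\,L(1,\chi_D)^2L(1,\sym\pi)}\prod_{v\leq\infty}I_v,\qquad
I_v=c_v\int_{\TT(\Q_v)}\langle\pi_v(g_v^{-1}ug_v)\phi_v,\phi_v\rangle\,du.
\]
Here the $L$-functions are the finite ones. At infinity $c_\infty=1$ and $du$ is a fixed Haar measure on $\R^\times$. At a prime $p$ the maximal compact subgroup has volume $1$. The constant $c_p$ is, up to a factor $2$, a ratio of local $L$-factors, and $c_p=O(1)$ by \cite{KS}. Finally, $I_p=1$ for unramified data. This applies when $p\nmid2(t^2-4)$, because then $\Z_p[\gamma_t]$ is the maximal order.

For the other primes, \cite{KS} and the standard bounds for matrix coefficients give $\langle\pi_p(h)\phi_p,\phi_p\rangle\ll p^{-d(h)/4}$. Here $d(h)$ is the distance by which $h$ moves the base vertex of the Bruhat--Tits tree. If $\TT(\Q_p)$ is compact, then $I_p\ll1$ trivially. If it is split, an element of valuation $n$ moves every vertex by at least $|n|$, so $I_p\ll\sum_np^{-|n|/4}\ll1$. Thus $\prod_pI_p\ll N^\eps$.

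The representation $\pi_\infty$ is tempered. By \cite{CHH}, summed over the rotation types, the integrand of $I_\infty$ at $\operatorname{diag}(u,1)$ is
\[
\ll\min\big\{1,\ e^{-|\log|u||/3}(1+\|\partial\phi\|^2)\big\}.
\]
Hence $I_\infty\ll\|\phi\|_*^2\log N$. The lemma follows from \eqref{RS} and $\Lambda(t)\ll N^{1+\eps}L(1,\chi_D)$.
\end{proof}

The large sieve \eqref{HB}, applied to each $\pi$ separately, would lose a factor $V$ in the next lemma. We avoid this by summing over $\pi$ first.

\begin{lemma}\label{lem14}
For $V\geq1$ put
\[
\NN_V(D):=\sum_{V_\pi\leq V}L(\tfrac12,\pi)L(\tfrac12,\pi\otimes\chi_D)+\int_0^V|\zeta(\tfrac12+ir)L(\tfrac12+ir,\chi_D)|^2dr.
\]
Then $\sum_{D\leq X}\NN_V(D)^2\ll(XV^4)^{1+\eps}$.
\end{lemma}

\begin{proof}
The integral is handled by the Cauchy--Schwarz inequality, \eqref{HB4}, and the bound $\int_0^V|\zeta(\frac12+ir)|^4dr\ll V^2$.

For the sum, fix the class of $D$ in $\Q_2^\times/\Q_2^{\times2}$. The root number and the gamma factor of $\pi\otimes\chi_D$, and its conductor divided by $D^2$, then depend only on $\pi$. With $M=(XV)^{1+\eps}$, the approximate functional equation gives
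\[
L(\tfrac12,\pi\otimes\chi_D)=\int_{(\eps)}c_\pi(s)D^s\sum_{n\leq M}\frac{\lambda_\pi(n)\chi_D(n)}{n^{1/2+s}}\,ds+O((XV)^{-10}),
\]
where $c_\pi(s)\ll V^\eps e^{-|s|}$ is independent of $D$. The case $D=1$ and \eqref{LS} give $\sum_{V_\pi\leq V}L(\frac12,\pi)^2\ll V^{2+\eps}$. So it suffices to show that
\begin{equation}\label{bn}
\Big(\sum_{D\leq X}\Big|\sum_{n\leq M}\frac{b(n)\chi_D(n)}{n^{1/2+s}}\Big|^2\Big)^{1/2}\ll M^\eps X^{1/2}V^2,\qquad b(n):=\sum_{V_\pi\leq V}b_\pi\lambda_\pi(n),
\end{equation}
whenever $\sum|b_\pi|^2\leq V^2$. Write $n=mk^2$ with $m$ squarefree. We use the triangle inequality in $k$, and apply \eqref{HB} to the sum over $m$.

Split the range $m>X$ dyadically. Its contribution to \eqref{bn} is
\[
\ll M^\eps\sum_{k\leq M}\frac1k\Big(\sum_{n\leq M}|b(n)|^2\Big)^{1/2}\ll M^\eps(M+V^2)^{1/2}V\ll M^\eps X^{1/2}V^2,
\]
by the dual form of \eqref{LS}. The range $m\leq X$ contributes
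\[
\ll M^\eps X^{1/2}\sum_\pi|b_\pi|\sum_{k\leq M}\frac1k\Big(\sum_{\substack{m\leq X\\ m\text{ squarefree}}}\frac{\lambda_\pi(mk^2)^2}m\Big)^{1/2}.
\]
Use multiplicativity, $|\lambda_\pi(p^2)|\leq1+\lambda_\pi(p)^2$, and $|\lambda_\pi(p^j)|\leq(j+1)p^{7j/64}$ for $j\geq3$. They bound the sum over $k$ by $M^\eps\prod_p\big(1+O((1+\lambda_\pi(p)^2)p^{-1-\eps})\big)$, which is $O(M^\eps)$ by \eqref{RS}. Since $\sum|b_\pi|\ll V^2$, this proves \eqref{bn}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop12}]
We use the second chart in \eqref{charts}. Let $F(x,y)$ be smooth and supported in a fixed compact part of $\{x+y>0\}$. Suppose that for some $1\leq H_1,H_2\ll N$, with $H:=H_1H_2$,
\begin{equation}\label{F}
\partial_x^i\partial_y^jF\ll_{i,j}H_1^iH_2^j,\qquad \operatorname{area}(\operatorname{supp}F)\ll1/H.
\end{equation}
Let $\EE_F(t)$ be the sum of $F(x,y)$ over the $\gamma\in\Gamma$ of trace $t$, minus $\kappa\Lambda(t)\iint F\,d\mu$. We claim that
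\begin{equation}\label{EF}
\Big(\sum_{t\leq N}|\EE_F(t)|^4\Big)^{1/4}\ll N^{1+\eps}.
\end{equation}

On $G$ take the coordinates $x=g\infty$, $y=-g0$ and arc length $\tau$ along the geodesic. Fix a bump $\chi$ with $\int\chi=1$. Let $P$ be the sum of the $\Gamma$-translates of $F(x,y)\chi(\tau)$. By unfolding, $m_t(P)$ is the sum of $F$ over the matrices of trace $t$. The Liouville measure is $2\,d\mu\,d\tau$, and the volume of $\Gamma\backslash G$ is $2/\kappa$. So the mean value of $P$ is $\kappa\iint F\,d\mu$, and $\EE_F(t)$ is the $m_t$-integral of the nonconstant part of $P$.

The Casimir operator $\mathscr C$ is a combination of the square of the geodesic derivative and the two products of the horocyclic derivatives. The geodesic flow fixes $x$ and $y$, and each horocycle flow fixes one of them. So $\mathscr C$ involves at most one derivative in $x$ and at most one in $y$. By \eqref{F},
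\[
\|P\|_*\ll H^{-1/2},\qquad \|\mathscr CP\|_*\ll H^{1/2}.
\]
Decompose $P$ spectrally in $L^2(\Gamma\backslash G)$. Let $P_V$ be the part of its cuspidal and Eisenstein spectrum with $V/2<V_\pi\leq V$, respectively $V/2<1+r\leq V$, where $V$ is a power of $2$. For large $V$ the eigenvalues of $\mathscr C$ on this part have size $V^2$. Hence $\|P_V\|_*\ll H^{-1/2}\min(1,H/V^2)$. Lemma \ref{lem13}, the Cauchy--Schwarz inequality and Plancherel's formula give
\[
|m_t(P_V)|^2\ll N^{2+\eps}V^\eps D_t^{-1/2}\NN_V(D_t)\,\|P_V\|_*^2.
\]
Each $D\leq N^2$ arises from $O(\log N)$ traces, and $\sum_{D\leq N^2}\NN_V(D)^2/D\ll N^\eps V^{4+\eps}$ by Lemma \ref{lem14}. Therefore
\[
\Big(\sum_{t\leq N}|m_t(P_V)|^4\Big)^{1/4}\ll N^{1+\eps}V^{1+\eps}H^{-1/2}\min(1,H/V^2).
\]
Summing over $V$ proves \eqref{EF}.

Let $\chi_i$ be a nonnegative bump of mass $1$ and width $\delta_12^{-i}$, where $\delta_1$ is small in terms of $\delta$, and let $2^n\asymp N$. Enlarge or shrink the two sides of $\BB$ by $\delta_12^{-n}$, and convolve their indicator functions with $\chi_n$. The products $F^\pm$ satisfy $F^-\leq1_\BB\leq F^+$ and $\iint(F^+-F^-)\,d\mu\ll1/N$. Hence
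\[
|\EE(t)|\leq|\EE_{F^+}(t)|+|\EE_{F^-}(t)|+O(N^\eps).
\]
Write $\chi_n=\chi_0+\sum_{i=1}^n(\chi_i-\chi_{i-1})$ in each variable. For $i\geq1$, the convolution of $\chi_i-\chi_{i-1}$ with the indicator function of an interval is supported within $O(2^{-i})$ of the endpoints. So $F^\pm$ is a sum of $O(\log^2N)$ functions satisfying \eqref{F}, with $H_1=2^i$ and $H_2=2^j$. The proposition follows from \eqref{EF}.
\end{proof}

\section{Distribution of $E$-reduced and $B$-reduced quadratic irrationals}\label{sec6}

By \eqref{triv}, the terms $k\geq2$ in \eqref{bij} contribute $O(e^{(1/2+\eps)R})$, and so does any single trace. It therefore suffices to estimate the sum of $A(t;\BB)$ over an interval $I\subset[N,2N]$, and to add up the dyadic pieces. For $1\leq T\leq N^{3/4}$ there are weights $w^-\leq1_I\leq w^+$ that differ from $1_I$ at $O(N/T)$ integers.

\begin{proof}[Proof of Theorem \ref{thm1}]
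Use the second chart, and apply Lemma \ref{lem7} at the four corners of $\BB$. The four functions $\pm(v-z)_+$ add up to the length $f(v)$ of the set $\{x\mid(x,v-x)\in\BB\}$. Thus $f\in\FF(1)$ and $\widehat f(1)=\mu(\BB)$. By \eqref{Lam}, $\EE(t)$ is the sum of $\Delta_f(t)$, eight terms $\pm S^\pm$, and $O(\log t)$. Proposition \ref{prop10} gives
\begin{equation}\label{sm}
\sum_tw^\pm(t)\EE(t)\ll N^{1+\eps}T^{1/2}.
\end{equation}
By H\"older's inequality and Proposition \ref{prop12}, the sum of $|\EE(t)|$ over any $U$ traces $t\leq3N$ is $O(N^{1+\eps}U^{3/4})$. Hence
\[
\sum_{t\in I}\EE(t)\ll N^{1+\eps}\big(T^{1/2}+(N/T)^{3/4}\big).
\]
For $T=N^{3/5}$ this is $O(N^{13/10+\eps})$, which gives the first bound.

For the second bound use $A(t;\BB)\geq0$. The sum of $A(t;\BB)$ over $I$ lies between its sums weighted by $w^-$ and by $w^+$. So \eqref{sm} and \eqref{Lam} give
\[
\sum_{t\in I}\EE(t)\ll N^{1+\eps}\big(T^{1/2}+\mu(\BB)N/T\big).
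\]
Take $T=1+(\mu(\BB)N)^{2/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Put $\vartheta:=2\theta-1\in[\frac13,\frac25)$. Use the first chart and Lemma \ref{lem7}. Proposition \ref{prop10}(i) with $T=N^{2/3}$, together with \eqref{triv}, gives $\sum_{t\in I}S^\pm\ll N^{4/3+\eps}$. Split $(v-z)_+$ by a smooth dyadic partition into pieces $f\in\FF(Y)$. Only those with $1\ll Y\ll N$ contribute. We claim that for all such $f$
\begin{equation}\label{cl}
\sum_{t\in I}\sum_c\rho_c(t)f\Big(\frac tc\Big)=\sum_c\frac{\varphi(c)}c\int_If\Big(\frac tc\Big)dt+O(N^{1+\vartheta+\eps}).
\end{equation}
For $Y\geq Y_1:=N^{1-2\vartheta}$ this is Lemma \ref{lem8}.

Let $Y\leq Y_1$, so that $C\geq N^{2\vartheta}$. Take $T=N^{4\vartheta-1}\geq Y_1$ and $U=N/T=N^{2-4\vartheta}$. Proposition \ref{prop10}(ii) gives $\sum_tw^+(t)\Delta_f(t)\ll N^{1+\vartheta+\eps}$. It remains to bound the sum of $|\Delta_f(t)|$ over $O(U)$ traces.

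If $\vartheta=5/13$, then $C^3\geq N^2$. Lemma \ref{lem9} with $k=3$ and H\"older's inequality bound that sum by $N^{1+\eps}U^{5/6}=N^{1+\vartheta+\eps}$. Under the zero-free hypothesis we have the standard bound $L(s,\chi_D)\ll(D|s|)^\eps$ on $\sigma=\sigma_0+\eps$. Then \eqref{Del} bounds the sum by $N^{1+\eps}UC^{\sigma_0-1}$, which is at most $N^{1+\vartheta+\eps}$ for $\vartheta=2/(7-2\sigma_0)$. In both cases
\begin{equation}\label{DI}
\sum_{t\in I}\Delta_f(t)\ll N^{1+\vartheta+\eps}\qquad(1\ll Y\leq Y_1).
\end{equation}

Apply \eqref{DI} and Lemma \ref{lem8} to some $f\in\FF(Y_1)$ with $\widehat f(1)=1$. Since $Y_1\leq N^\vartheta$, we obtain
\begin{equation}\label{pgt}
\sum_{t\in I}t\LL(t)=2\kappa\int_It\,dt+O(N^{1+\vartheta+\eps}).
\end{equation}
By \eqref{Lam} this proves the formula for $\Psi$. For $Y\leq Y_1$, the claim \eqref{cl} follows from \eqref{DI}, \eqref{pgt} and the last statement of Lemma \ref{lem8}.

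Finally we sum \eqref{cl} over the pieces $f$ and the intervals $I$. With $N=e^{R/2}$, the main term is
\[
\sum_c\frac{\varphi(c)}c\int_0^N\Big(\frac tc-z\Big)_+dt=\sum_{c\leq N/z}\frac{\varphi(c)}{2c^2}(N-cz)^2=N^2\MM(N/z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor4}]
Part (i) follows from Theorem \ref{thm1} and the formula for $\Psi$. By \eqref{phi},
\[
\MM(X)=\kappa\Big(\log X+\gamma_0-\frac32-\frac{\zeta'(2)}{\zeta(2)}-\frac43\log\ell\Big)+O(X^{\eps-1}).
\]
Part (ii) is the case $z=1/\ell$ of Theorem \ref{thm3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
Part (i) follows from the second bound in Theorem \ref{thm1} and the formula for $\Psi$.

In part (ii) the traces fill an interval $I\subset[N,2N]$, with $N=2\cosh(R/2)$, of length $U\asymp hN\gg N^{2\eta}$. Proposition \ref{prop12} gives $\sum_{t\in I}\EE(t)\ll N^{1+\eps}U^{3/4}$. Take $f\in\FF(N/U)$ with $\widehat f(1)=1$, and an integer $k\geq1/\eta$. Lemmas \ref{lem8} and \ref{lem9}, with $C=U$, give
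\[
\sum_{t\in I}t\LL(t)=2\kappa\int_It\,dt+O\big(N^{1+\eps}U^{1-1/(2k)}\big).
\]
Since $2\int_It\,dt=e^{R+h}-e^R+O(1)\asymp NU$, part (ii) follows from \eqref{Lam} and \eqref{bij}.

It remains to show that $1/2$ is best possible. Every length $\varrho$ satisfies $2\cosh(\varrho/2)\in\Z$, so there are empty windows of width $\asymp e^{-R/2}$. Next let $\omega>2$ be a periodic point with $\varrho(\omega)\leq R$, and write $\Omega(\omega)=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. The polynomial $cX^2+(d-a)X-b$ has the roots $\omega,\omega^*$ and takes a nonzero integer value at $2$. Hence
\[
1\leq c(\omega-2)(2-\omega^*)\leq(\omega-2)\,c(\omega-\omega^*)\leq(\omega-2)e^{R/2}.
\]
So the separated rectangle $(2,2+e^{-R/2})\times(1-\ell,1)$, whose measure is $\asymp e^{-R/2}$, contains no periodic point of length at most $R$.
\end{proof}

\end{document}
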